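# The Optimal Asymptotic Mesh Ratio on the Sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** The mesh ratio of a finite subset of the unit sphere $S^2$ is its covering radius divided by its minimum distance. Bondarenko, Hardin, and Saff showed that the mesh ratio of $N$ points is at least $(\sqrt5-1)/2-o(1)$. I show that this bound is sharp: for every large $N$, I construct $N$ points with mesh ratio $(\sqrt5-1)/2+O(N^{-1/4})$. The points are images of lattice points on a surface made of 30 parallelograms and 20 triangles. The map to the sphere is built from the solution of an ordinary differential equation (ODE), which keeps the spacing exact along the boundaries of all the pieces.

## 1 Introduction

Point sets on the sphere are used for interpolation, for quadrature, and as vertices of finite element meshes. Two quantities describe the quality of such a set $P$. The covering radius $\mathrm{cov}(P)$ is the largest distance from a point of $S^2$ to $P$, and it controls approximation error. The separation $\mathrm{sep}(P)$ is the smallest distance between two points of $P$, and it controls stability. Their quotient is the *mesh ratio*. Let

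$$\gamma_N=\min_{|P|=N}\frac{\mathrm{cov}(P)}{\mathrm{sep}(P)}.$$

I use geodesic distances. Chordal distances change $\gamma_N$ by only $O(1/N)$.

In the plane, the triangular lattice has mesh ratio $1/\sqrt3=0.577\ldots$. On the sphere, Euler's formula forces a Voronoi cell with at most five sides. As a result [2], $\liminf\gamma_N$ is at least

$$\rho=\frac1{2\cos36^\circ}=\frac{\sqrt5-1}2=0.618\ldots.$$

That argument examines a single cell. A matching construction must keep all distances above one common threshold, and all holes below $\rho$ times that threshold, over the whole sphere. Even an equilateral triangle may then exceed the minimum size by only about 7%. Next to a vertex of degree five there is no tolerance at all.

I show that the curvature of the sphere can be absorbed within these limits. The main result, Theorem 5.9, gives

$$\lim_{N\to\infty}\gamma_N=\frac{\sqrt5-1}{2}.$$

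Section 2 reviews earlier work, and Section 3 introduces the reference surfaces. Section 4 describes the construction, and Section 5 analyzes it. All numerical inequalities in the proofs can be checked with a calculator.

## 2 Related Work

### 2.1 Mesh Ratios on the Sphere

Bondarenko, Hardin, and Saff [2] proved that $\rho-o(1)\le\gamma_N\le1$. Their lower bound is stated for best-packing configurations, but its proof applies to all configurations.

Hardin, Michaels, and Saff [7] compared the constructions in common use. Their computed mesh ratios are about $0.882$ for Fibonacci points, $0.810$ for generalized spiral points, and $0.757$ for zonal equal-area points. They also introduced equal-area icosahedral points, for which Hamilton [6] reports a limiting ratio of about $0.697$. Hamilton obtained smaller ratios numerically, over finite ranges of $N$, by iterated icosahedral subdivision. I know of no earlier proof that the lower bound is attained, or that $\gamma_N$ converges.

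### 2.2 Triangulations and Mapping Techniques

Colin de Verdière and Marin [5] triangulated the sphere with all angles in $[54^\circ-\epsilon,72^\circ+\epsilon]$. Angle bounds allow the size of the triangles to drift over the surface, so they do not by themselves bound the mesh ratio.

I use several known techniques. The symmetric reference triangulations are the icosahedral nets of type $(2n,n)$ of Caspar and Klug [4]. The description of nearby triangulations by lattice points, with a quadratic form counting the triangles, is due to Thurston [9]. Sastry [8] places mesh vertices on segments by applying an ODE-defined map to equally spaced reference points, and I use this device with a two-dimensional reference domain. The two long sides of the strip in Section 4.1 are related by a spherical form of the bicycle correspondence [3]. The triangular pieces are filled by transfinite interpolation in the sense of [1]. All the properties needed are proved below.

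## 3 Background

### 3.1 Admissible Triangles

A planar triangle is *admissible* if its sides have length at least $1$ and it lies in a disk of radius $\rho$. Such a triangle is acute, because otherwise one side would have length at least $\sqrt2>2\rho$. Its circumradius is therefore at most $\rho$. By the sine rule its angles are at least $54^\circ$, and hence at most $72^\circ$. The triangle with two unit sides enclosing $72^\circ$ has circumradius exactly $\rho$.

A linear map from the plane of the unit triangular lattice to an oriented Euclidean plane is *admissible* if it preserves orientation and sends the lattice triangles to admissible triangles.

The squared radius of the smallest disk containing $p_0,p_1,p_2$ is

$$\min_o\max_i|p_i-o|^2=\max_\lambda\min_o\sum_i\lambda_i|p_i-o|^2=\max_\lambda\sum_{i<j}\lambda_i\lambda_j|p_i-p_j|^2,\tag{1}$$

where $\lambda$ ranges over probability vectors. It is thus a convex function of the squared side lengths.

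### 3.2 Pinwheel Surfaces

Assign positive numbers $L_e,K_e$ to each edge $e$ of the icosahedron, and $T_f$ to each face $f$. Require that

$$L_e=K_{e'}+T_f\tag{2}$$

whenever $e'$ follows $e$ clockwise around a vertex and $f$ lies between them.

For each face $f$, take an equilateral triangle of side $T_f$. For each edge $e$, take a parallelogram with acute angle $60^\circ$, "long" sides $L_e$, and "short" sides $K_e$. Its acute corners correspond to the ends of $e$. At each of them, the short side lies counterclockwise from the long side.

For each instance of (2), consider the long side of the parallelogram of $e$ that starts at the given vertex. Glue its initial part to the short side of the parallelogram of $e'$, and the remainder to a side of the triangle of $f$. The result is a topological sphere, which I call a *pinwheel surface*.

This surface has 12 cone points of angle $300^\circ$. It has 60 junctions, where angles of $60^\circ$, $120^\circ$, and $180^\circ$ meet. These 72 points divide the boundaries of the pieces into 120 *seams*: 60 short sides and 60 triangle sides.

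If all the parameters are integers, the surface is tiled by unit equilateral triangles, and every vertex has degree five or six. By Euler's formula, the number $N$ of vertices satisfies

$$2N-4=2\sum_eL_eK_e+\sum_fT_f^2.\tag{3}$$

## 4 The Algorithm

The algorithm has three steps:

1. The solution of an ODE that determines a length $k$ and a strip on the sphere.
2. The construction of a map $F:\Sigma\to S^2$, where $\Sigma$ is the pinwheel surface with $(L_e,K_e,T_f)=(2k,k,k)$.
3. The placement of $N$ points on $\Sigma$, followed by the application of $F$.

### 4.1 The Differential Equation

For $k\in[0.433,0.434]$, put $m=k/2$ and $\tau=\tan m$. On $[0,k]$, solve

$$\omega'=-\tau\sin\omega,\qquad\omega(0)=72^\circ.\tag{4}$$

The solution is given by $\tan(\omega(s)/2)=e^{-\tau s}\tan36^\circ$. Extend it to $[0,2k]$ by $\omega(2k-s)=\omega(s)$. Now fix $k$ so that

$$\cos k\cos m-\sin k\sin m\cos\omega(k)=\sqrt{\tfrac12\big(1+1/\sqrt5\big)}=0.85065\ldots.\tag{5}$$

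Such a $k$ exists because the left side is $0.8511\ldots$ at $k=0.433$ and $0.8504\ldots$ at $k=0.434$. We then have

$$m\le0.217,\qquad0.2199\le\tau\le0.2205,\qquad0.309\le\cos\omega\le0.393,\qquad0.9196\le\sin\omega\le0.9511.\tag{6}$$

Let $j=\sin\omega/\cos m$. Let $(\mathbf a,\mathbf n,\mathbf b)(s)$ be a positively oriented orthonormal frame of $\mathbb R^3$ that solves

$$\mathbf a'=\cos\omega\,\mathbf b+j\,\mathbf n,\qquad\mathbf n'=-j\,\mathbf a,\qquad\mathbf b'=-\cos\omega\,\mathbf a.$$

The strip is

$$G(s,t)=\cos t\,\mathbf a(s)+\sin t\,\mathbf b(s),\qquad0\le s\le2k,\quad|t|\le m.$$

The pair $(\mathbf n,G_t)$ is a positively oriented orthonormal tangent frame at $G$, and

$$G_s=J\,\mathbf n+\cos\omega\,G_t,\qquad J(s,t)=\frac{\sin\omega(s)\cos t}{\cos m}.\tag{7}$$

Lemma 5.1 shows that a regular icosahedron can be inscribed with a vertex at $V=G(0,-m)$ and with the spherical midpoint of an edge $VV'$ at $G(k,0)$. Let $R$ be the counterclockwise rotation by $72^\circ$ about $V$, and let $H$ be the half-turn about $G(k,0)$. Then $W=HR^{-1}$ is the counterclockwise rotation by $120^\circ$ about the center $O$ of the face with vertices $V,V',RV'$.

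### 4.2 The Mapping Function

The rotation group of the icosahedron acts on both $\Sigma$ and $S^2$. I define $F$ on one parallelogram and one triangle, and extend it equivariantly.

**The parallelogram.** Give the parallelogram of $VV'$ oblique unit-speed coordinates $(u,v)\in[0,2k]\times[-m,m]$, with $V$ at $(0,-m)$. For $u\le k$, put

$$x=\frac uk,\qquad\theta=\frac vm,\qquad\varepsilon=1-\frac{\cos m}{\cos v},\qquad\xi(u,v)=k\varepsilon\Big[x^2\big(1+\tfrac23\theta\big)-x\Big].$$

Since $\xi(k,v)$ is odd in $v$, the rule $\xi(2k-u,-v)=-\xi(u,v)$ extends $\xi$ continuously to the whole parallelogram. Define

$$F(u,v)=G(s,t),\qquad s=u+\xi(u,v),\qquad t=v-\int_u^s\cos\omega.\tag{8}$$

**The triangle.** Use an orientation-preserving stereographic coordinate centered at $O$, with metric $|dz|/(1+|z|^2/4)$. In this coordinate, $W$ is multiplication by $\zeta=e^{2\pi i/3}$. Let $c(t)$ be the coordinate of $G(kt,m)$ for $0\le t\le1$, and rotate the chart so that $c(0)=r>0$. Lemma 5.1 shows that $c(1)=\zeta r$. Put

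$$h=\frac{c'}{\zeta-1},\qquad\Gamma'(t)=e^{i\pi/3}h(t)+e^{-i\pi/3}h(1-t),\qquad\Gamma(0)=0.$$

On the triangle glued to $[0,k]\times\{m\}$, use barycentric coordinates in which $(kt,m)$ is $(1-t,t,0)$. Define, in the chart,

$$F(\lambda_0,\lambda_1,\lambda_2)=\Gamma(\lambda_0)+\zeta\,\Gamma(\lambda_1)+\zeta^2\,\Gamma(\lambda_2).\tag{9}$$

### 4.3 The Placement of Points

Lemma 5.7 provides an integer pinwheel surface $\Sigma_N$ with exactly $N$ vertices. Its parameters are $(2n,n,n)+O(\sqrt n)$, where $n\sim\sqrt{N/70}$.

Define $\Phi:\Sigma_N\to\Sigma$ to be affine on each seam and on each of the 20 triangular pieces. On a parallelogram $[0,L]\times[0,K]$, the seams determine maps $\phi_0,\phi_1:[0,L]\to[0,2k]$ on the two long sides. Set

$$\Phi(u,v)=\Big(\big(1-\tfrac vK\big)\phi_0(u)+\tfrac vK\phi_1(u),\ \tfrac{kv}K-m\Big).$$

The output $P_N$ is the image of the vertices of $\Sigma_N$ under $F\circ\Phi$.

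## 5 An Analysis of the Algorithm

I first show that the pieces of $F$ fit together. I then show that its differential is admissible on every piece. Finally, I count the points and bound their mesh ratio. Auxiliary symbols are local to the subsection in which they appear.

### 5.1 The Seams

**Lemma 5.1.** *The strip has the following properties.*

1. *The curves $G(s,\pm m)$ have unit speed. For $0\le s\le k$, the curve $G(s,-m)$ is a geodesic, and $G(s,m)$ turns left with geodesic curvature $2\tau\sin\omega(s)$.*
2. *The distance from $V$ to $G(k,0)$ is half the spherical edge length of the icosahedron.*
3. *$HG(s,t)=G(2k-s,-t)$, and $RG(s,-m)=G(0,s-m)$ for $0\le s\le k$.*
4. *$WG(0,m)=G(k,m)$, and $WG_s(0,m)$ is $G_s(k,m)$ turned counterclockwise by $108^\circ$.*

*Proof.* At $t=\pm m$, equation (7) reads $G_s=\sin\omega\,\mathbf n+\cos\omega\,G_t$. The tangential part of its $s$-derivative is

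$$(j\sin t-\omega')(-\cos\omega\,\mathbf n+\sin\omega\,G_t).$$

By (4), the first factor is $0$ at $t=-m$ and $2\tau\sin\omega$ at $t=m$. This proves part 1.

By the spherical cosine rule, the left side of (5) is the cosine of the distance from $V$ to $G(k,0)$. The spherical edge length of the icosahedron has cosine $1/\sqrt5$, so part 2 follows.

The frame $(H\mathbf a,-H\mathbf n,-H\mathbf b)(2k-s)$ solves the same equations as $(\mathbf a,\mathbf n,\mathbf b)(s)$, and the two agree at $s=k$. This gives the first identity in part 3. The curves $G(s,-m)$ and $G(0,s-m)$ are unit-speed geodesics that leave $V$ at an angle of $72^\circ$, which gives the second.

By part 3, $WG(0,s-m)=G(2k-s,m)$. At $s=k$ we obtain $WG(0,m)=G(k,m)$ and $WG_t(0,m)=-G_s(k,m)$. Since $G_s(0,m)$ is $G_t(0,m)$ turned clockwise by $72^\circ$, part 4 follows. ∎

**Lemma 5.2.** *The map $F:\Sigma\to S^2$ is well defined and Lipschitz.*

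*Proof.* Formula (8) commutes with $H$. Since $\xi=0$ on the boundary of the parallelogram, $F=G$ there. By part 3 of Lemma 5.1, the definitions agree along the short sides.

Formula (9) commutes with $W$. Since $\int_0^1h=r$, we have $F(1,0,0)=\Gamma(1)=r$. Moreover,

$$\frac d{dt}F(1-t,t,0)=\zeta\Gamma'(t)-\Gamma'(1-t)=(\zeta-1)h(t)=c'(t).$$

Thus the definitions also agree along the triangle sides. Both formulas are Lipschitz on their pieces. ∎

### 5.2 The Parallelograms

I begin with a sufficient condition for admissibility.

**Lemma 5.3.** *Let $U_1,U_2$ be vectors of length at least $1$. Put $w=|U_1|^2+|U_2|^2-2$ and $d=U_1\cdot U_2$. If*

$$w\le0.12\qquad\text{and}\qquad\cos72^\circ+0.86\,w\le d\le\tfrac12,$$

*then the triangle $0,U_1,U_2$ is admissible.*

*Proof.* The third side has squared length $2+w-2d\ge1$. The triple of squared side lengths is a convex combination of $(1+w,\,1,\,2+w-2d)$ and $(1,\,1+w,\,2+w-2d)$. By (1), it suffices to treat the triangle with vertices $(0,0)$, $(1,0)$, and $(d,\sqrt{1+w-d^2})$.

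The disk of radius $\rho$ centered at $(\frac12,\frac12\tan36^\circ)$ contains the first two vertices. It contains the third exactly when

$$d+\tan36^\circ\sqrt{1+w-d^2}-1-w\ge0.$$

The left side is concave in $(w,d)$. The hypotheses define a quadrilateral with corners $(0,\cos72^\circ)$, $(0,\frac12)$, $(0.12,\cos72^\circ+0.1032)$, and $(0.12,\frac12)$. The values at these corners are $0$, $0.129\ldots$, $0.0003\ldots$, and $0.057\ldots$. ∎

**Lemma 5.4.** *The differential of $F$ is admissible on both closed halves $u\le k$ and $u\ge k$ of the parallelogram. On $u=k$, it remains admissible if $F_u$ is replaced by any convex combination of its two one-sided values.*

*Proof.* Write $S=\sin\omega(u)$. Equations (7) and (8) give

$$F_u=S(1+\alpha)\,\mathbf n+\cos\omega(u)\,G_t,\qquad F_v=\beta\,\mathbf n+G_t,$$

where $1+\alpha=J(1+\xi_u)/S$ and $\beta=J\xi_v$. In the notation of Lemma 5.3,

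$$w=S^2\alpha(2+\alpha)+\beta^2,\qquad d=\cos\omega(u)+S(1+\alpha)\beta.\tag{10}$$

By symmetry, assume $u\le k$. Put

$$p=1+\tfrac23\theta,\qquad E=\frac{\cos v}{\cos m}-1,\qquad y=xE,\qquad\Lambda=\frac{\sin\omega(s)\cos t}{\sin\omega(u)\cos v}.$$

Then $J/S=\Lambda/(1-\varepsilon)$ and $\varepsilon'=-(1-\varepsilon)\tan v$. Therefore

$$1+\alpha=\Lambda(1+2py),\qquad\beta=S\Lambda kxZ,\qquad Z=(1-x)\tan v+\tfrac23x\Big(\frac Em-\theta\tan v\Big).$$

*Bounds on $\alpha$.* Write $\cos v-\cos m=\int_{|v|}^m\sin a\,da$ and use $a\cos m\le\sin a\le a$. This gives

$$\tfrac12m^2(1-\theta^2)\le E\le0.5121\,m^2(1-\theta^2).\tag{11}$$

In particular, $y\le0.0242$. Since $|xp-1|\le1$, we have $|\xi|\le ky$, so $0\le s\le2k$. Also $|t-v|\le0.393\,ky\le m-|v|$, so $|t|\le m$.

The logarithmic derivatives of $\sin\omega(s)$ and $\cos t$ have absolute values at most $0.393\,\tau$ and $\tau$, respectively. Hence

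$$|\log\Lambda|\le2(0.393)\tau ky\le0.076\,y.$$

As $\frac13\le p\le\frac53$, we have $\log(1+2py)\ge0.6\,y$ and $1+2py\le1.081$. It follows that

$$0\le\alpha\le2y(p+0.042),\qquad0\le\Lambda(1+\alpha)-1\le2y(p+0.083).\tag{12}$$

Since $(1-\theta^2)(p+0.042)\le1.14$, we also obtain $\alpha\le0.056\,x$.

*Bounds on $Z$.* We have $0\le\theta\tan v\le\tau\theta^2$ and $0\le E/m\le\tau$, so $|Z|\le\tau$. Using $\tau+\tan v\ge m+v$ and (11), we get

$$\frac{\tau+Z}m\ge(1-x)(1+\theta)+x\big(\tfrac43-\theta^2\big).\tag{13}$$

These estimates give $|F_u|,|F_v|\ge1$ and $|\beta|\le0.092$. Hence $w\le0.113$ and $d\le0.486$. The determinant $S(1+\alpha)-\beta\cos\omega(u)$ is positive. It remains to prove that $d-\cos72^\circ\ge0.86\,w$.

*The main inequality.* Both sides vanish at $x=0$, so let $x>0$. By (4),

$$\cos\omega(u)-\cos72^\circ=\tau\int_0^u\sin^2\omega\ge\tau S^2kx.$$

After division by $2m^2S^2x$, it suffices to show that

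$$\frac{\tau+Z}m\ge\frac\tau m\big(\Lambda(1+\alpha)-1\big)+0.86\left(\frac{\alpha(2+\alpha)}{2m^2x}+2x\Lambda^2\tau^2\right).$$

By (6) and (11)–(13), this follows from

$$(1-x)(1+\theta)+x\big(\tfrac43-\theta^2\big)\ge(1-\theta^2)\Big[0.881(1+0.028x)(p+0.042)+0.05x(p+0.083)\Big]+0.084x.$$

Both sides are affine in $x$, so only the endpoints need to be checked.

- At $x=0$, the inequality holds because $(1-\theta)(p+0.042)\le1.095$ and $0.881\cdot1.095<1$.
- At $x=1$, the bracket is at most $1+0.64|\theta|$. The inequality holds because $|\theta|(1-\theta^2)\le0.385$ and $0.64\cdot0.385+0.084<\frac13$.

Lemma 5.3 now gives the first assertion.

On $u=k$, the two one-sided differentials differ only in the value of $\alpha\ge0$. By (10), $w$ is convex in $\alpha$, while $d$ and the determinant are affine in $\alpha$. All the conditions therefore hold at intermediate values. ∎

### 5.3 The Triangles

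Define $a_0,b_0$ by $a_0+b_0=2\cos54^\circ$ and $a_0-2b_0=2\cos66^\circ$. Thus $a_0=1.054871\ldots$ and $b_0=0.120699\ldots$. Put $M=1+r^2/4$. The next lemma collects what is needed about the boundary curve. It is proved in the appendix.

**Lemma 5.5.** *We have $r\le0.2526$. There is a complex number $\sigma$ with $|\sigma|=kM/\sqrt3$ such that $g=\Gamma'/\sigma$ has the following properties on $[0,1]$.*

1. *$g(t)=a_0+b_0-3b_0t-t(1-t)q(t)$, where*
$$0.021-0.0154\,t\le\operatorname{Re}q(t)\le0.0423,\qquad|\operatorname{Im}q(t)|\le0.011.$$
2. *$-g'(t)$ lies within $0.11$ of a real number that is at least $0.338$.*

**Lemma 5.6.** *The differential of $F$ is admissible on the closed triangle.*

*Proof.* Put $z=\sum\lambda_j\zeta^j$, $D=1-|z|^2$, $\pi_j=\lambda_j(1-\lambda_j)/3$, and $q_j=q(\lambda_j)$. Direct expansion gives

$$\sum\pi_j=\tfrac29D,\qquad\sum\zeta^j\pi_j=\tfrac19(z-\bar z^2),\qquad\sum\pi_j\big(\lambda_j-\tfrac12\big)=-\lambda_0\lambda_1\lambda_2\le0.\tag{14}$$

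By (9), $\partial F/\partial z=\sigma a$ and $\partial F/\partial\bar z=\sigma b$, where

$$a=\tfrac13\sum g(\lambda_j)=a_0-\sum\pi_jq_j,\qquad b=\tfrac13\sum\zeta^{2j}g(\lambda_j)=-b_0\bar z-\sum\zeta^{2j}\pi_jq_j.$$

The coordinate $kz/\sqrt3$ is isometric on the triangle. Up to a rotation, the differential into the tangent plane of the sphere is therefore

$$U\mapsto\mu(aU+b\bar U),\qquad\mu=\frac M{1+|F|^2/4}.$$

Let $\delta=\sum\pi_j|q_j|$, so that $\delta\le0.01D$. Since $|z|\le1-D/2$, we have

$$|b|\le b_0|z|+\delta\le b_0,\qquad|b|^2\le b_0^2(1-D)+2b_0\delta,\qquad|a|-|b|\ge a_0-b_0.\tag{15}$$

In particular, the differential preserves orientation. Also $\operatorname{Re}a\ge1.045$ and $|\operatorname{Im}a|\le0.0025D$, so

$$|a|\le a_0-\sum\pi_j\operatorname{Re}q_j+0.00001D.\tag{16}$$

*The factor $\mu$.* For a function $\psi$ on $[0,1]$, define

$$I[\psi](t)=\int_0^t\psi-t\int_0^1\psi=t(1-t)\Big(\operatorname*{mean}_{[0,t]}\psi-\operatorname*{mean}_{[t,1]}\psi\Big).\tag{17}$$

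The values of $t(1-t)q(t)$ lie in a rectangle of diameter less than $0.012$. Hence $I[g]/(t(1-t))$ lies within $0.012$ of $3b_0/2$. The number $r/\sigma=\int_0^1g$ has real part at least $0.987$ and imaginary part at most $0.002$ in absolute value. Consequently,

$$\frac{\Gamma(t)}r=t+t(1-t)\big(d_0+d_1(t)\big),\qquad|d_1(t)|\le0.013,$$

for a real constant $d_0\in(0,0.184)$.

This gives $|F|/r\le|z|+0.14D\le1$. By (14), $F/r$ also lies within $0.009D$ of $z+\frac{d_0}3(z-\bar z^2)$. That number has modulus at least $|z|$, because $\operatorname{Re}\big(\bar z(z-\bar z^2)\big)\ge0$. Thus $|F|^2/r^2\ge|z|^2-0.018D$, and

$$\frac1\mu=1-\frac{r^2-|F|^2}{4M}\ge1-0.01571\cdot1.018D\ge1-0.016D.\tag{18}$$

*The circumradius.* The image of a unit lattice triangle has sides $\mu|a-\zeta^jb|$ and area $\frac{\sqrt3}4\mu^2(|a|^2-|b|^2)$. Its circumradius is

$$\frac{\mu|a^3-b^3|}{\sqrt3(|a|^2-|b|^2)}\le\frac{\mu\Psi}{\sqrt3},\qquad\Psi=|a|+\frac{|b|^2}{|a|-|b|}.$$

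At $z=1$, equality holds and $\mu=1$. By Lemma 5.1, the image triangle there has two unit sides enclosing $72^\circ$. Hence $a_0+b_0^2/(a_0-b_0)=\sqrt3\rho$. Equations (15) and (16) now give

$$\Psi\le\sqrt3\rho-0.01558D-\sum\pi_j\big(\operatorname{Re}q_j-0.26|q_j|\big).$$

Since $\operatorname{Re}q\ge0.0056$ and $|\operatorname{Im}q|\le0.011$, we have $|q|\le\operatorname{Re}q+0.0068$. By Lemma 5.5 and (14), $\sum\pi_j\operatorname{Re}q_j\ge0.0133\cdot\frac29D$. The last sum in the bound for $\Psi$ is therefore at least

$$\tfrac29D\,(0.74\cdot0.0133-0.0018)\ge0.00178D.$$

As $\sqrt3\rho<1.071$, inequality (18) yields

$$\Psi\le\sqrt3\rho-0.0173D\le\sqrt3\rho\,(1-0.016D)\le\sqrt3\rho/\mu.$$

Thus the circumradius is at most $\rho$.

*The side lengths.* By symmetry, it suffices to treat the lattice direction parallel to the side $\lambda_2=0$. The image of a unit vector in this direction has length $\mu|\Xi|$, where

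$$\Xi=\frac{\zeta g(\lambda_1)-g(\lambda_0)}{\zeta-1}=a+b\,\frac{\bar\zeta-1}{\zeta-1}.$$

This length is $1$ on $\lambda_2=0$, because $G(s,m)$ has unit speed. The bounds on $a$ and $b$ give $|\arg\Xi|\le7^\circ$ and $|\Xi|\le|a|+|b|\le1.176$.

Increase $\lambda_2$ at unit rate with $\lambda_1$ fixed, and denote the derivative by a dot. Then $\dot\Xi=-g'(\lambda_0)e^{i\pi/6}/\sqrt3$. By part 2 of Lemma 5.5, $|\Xi|$ grows at a rate of at least

$$(0.338\cos37^\circ-0.11)/\sqrt3>0.09.$$

On the other hand, $|\dot F|\le1.176\,kM\le0.52$, so

$$|\Xi|\,\frac{|\dot\mu|}\mu\le1.176\cdot\tfrac12|F||\dot F|<0.08.$$

Hence $\mu|\Xi|$ increases, and it is at least $1$ throughout the triangle. ∎

### 5.4 The Number of Points

By (3), the parameters $(2n,n,n)$ give $70n^2+2$ vertices. The next lemma supplies the remaining values of $N$.

**Lemma 5.7.** *For every large $N$, there is an integer pinwheel surface with $N$ vertices and parameters $(2n,n,n)+O(\sqrt n)$, where $n=\sqrt{N/70}+O(1)$.*

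*Proof.* Start from $(2n,n,n)$. Given an edge $e_0$ and integers $p,q$, put

$$(x_0,\dots,x_4)=(p,\ q,\ q-p,\ -p,\ -q).$$

At each end of $e_0$, list the edges clockwise as $e_0,\dots,e_4$, and let $f_j$ be the face between $e_j$ and $e_{j+1}$, with indices modulo 5. A *move* makes the following changes.

- At each end, add $x_j$ to $T_{f_j}$ for $0\le j\le4$.
- At each end, add $(x_{j-1},-x_j)$ to $(L_{e_j},K_{e_j})$ for $1\le j\le4$.
- Add $(p-2q,\ q-2p)$ to $(L_{e_0},K_{e_0})$, once.

A move preserves (2). On a face $f_j$ with $1\le j\le3$, the three conditions are $x_{j-1}=-x_{j+1}+x_j$, $x_j=0+x_j$, and $0=-x_j+x_j$. On a face containing $e_0$, the value of $T$ changes by $p-q$, and the conditions are

$$p-2q=-q+(p-q),\qquad p=q+(p-q),\qquad-p=(q-2p)+(p-q).$$

A single move changes the right side of (3) by the linear term $2n(p+2q)$ plus the quadratic term

$$-4(p^2+q^2)+2(p-2q)(q-2p)+2(p^2+q^2)+4(p-q)^2=-2(p^2-pq+q^2).$$

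The effects of moves at vertex-disjoint edges add. To see this, let two such moves have sequences $x$ and $y$. Their cross terms can be grouped by the edges that join an end of the first move to an end of the second. Let such an edge be $e_j$ at the first end and $e_i$ at the second. It contributes $-2(x_{j-1}y_i+x_jy_{i-1})$, and its two faces contribute $2(x_{j-1}y_i+x_jy_{i-1})$. These terms cancel.

Choose a perfect matching of the icosahedron. Apply moves $(p,q)$ and $(-p,-q)$ at two of its six edges, and moves $(2l_i,-l_i)$ at the other four. The number of vertices becomes

$$70n^2+2-2(p^2-pq+q^2)-7(l_1^2+l_2^2+l_3^2+l_4^2).$$

Let $n$ be the least positive integer for which $B=70n^2+2-N\ge26$. Then $B=O(n)$. The form $p^2-pq+q^2$ takes the values $0,1,3,4,9,12,13$, which cover all residues modulo 7. Choose one of them so that $B-2(p^2-pq+q^2)$ is a nonnegative multiple of 7. Lagrange's four-square theorem then provides the $l_i$, and they are $O(\sqrt n)$. All parameters are positive when $N$ is large. ∎

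### 5.5 The Mesh Ratio

**Lemma 5.8.** *Let $\ell=k/n$. For large $N$, the set $P_N$ has $N$ points, and*

$$\mathrm{sep}(P_N)\ge\big(1-O(n^{-1/2})\big)\ell,\qquad\mathrm{cov}(P_N)\le\big(\rho+O(n^{-1/2})\big)\ell.$$

*Proof.* In the coordinates of each piece, the differential of $\Phi$ is $\ell\,(\mathrm{Id}+O(n^{-1/2}))$. Every unit triangle of $\Sigma_N$ lies in a single piece. Its vertices are therefore sent by $\Phi$ to within $O(n^{-3/2})$ of the vertices of an equilateral triangle $\Delta$ of side $\ell$. We may take $\Delta$ inside the corresponding piece of $\Sigma$, with its sides in the lattice directions.

I claim that $F$ sends the vertices of $\Delta$ to within $O(\ell^2)$ of those of a positively oriented admissible triangle, scaled by $\ell$, in a tangent plane of the sphere. The differential of $F$ is Lipschitz on each triangular piece and on each half-parallelogram. If $\Delta$ lies in one of these, the claim follows from Lemmas 5.4 and 5.6.

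Otherwise, $\Delta$ crosses the line $u=k$. The derivative $F_v$ is Lipschitz across that line. The difference quotient of $F$ along the $u$-side of $\Delta$ is, up to $O(\ell)$, a convex combination of the two one-sided values of $F_u$. The second assertion of Lemma 5.4 proves the claim in this case.

Since $F$ is Lipschitz, the images of the vertices of each unit triangle span a positively oriented geodesic triangle with the following properties:

- its sides are at least $(1-O(n^{-1/2}))\ell$;
- its circumradius is at most $(\rho+O(n^{-1/2}))\ell$;
- its angles are within $O(n^{-1/2})$ of $[54^\circ,72^\circ]$.

These triangles define a continuous map $\Sigma_N\to S^2$. At a vertex, the five or six angles sum to a multiple of $360^\circ$ that lies strictly between $0$ and $720^\circ$. The map is therefore a local homeomorphism. By compactness it is a covering of $S^2$, and hence a homeomorphism. Thus $P_N$ is the vertex set of a geodesic triangulation with $N$ vertices.

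Every point of a triangle is within the circumradius of one of its vertices, which proves the covering bound. The separation bound holds for adjacent vertices. Nonadjacent vertices have disjoint open stars. Each star contains a cap of radius $0.8\,\ell$ about its vertex, because $\sin54^\circ>0.8$. Such vertices are thus at least $1.6\,\ell$ apart. ∎

**Theorem 5.9.** *As $N\to\infty$,*

$$\frac{\sqrt5-1}2-O(N^{-1})\le\gamma_N\le\frac{\sqrt5-1}2+O(N^{-1/4}).$$

*In particular, $\gamma_N$ converges to $(\sqrt5-1)/2$.*

*Proof.* The upper bound follows from Lemma 5.8.

For the lower bound, I recall the argument of [2]. We may assume that $\mathrm{cov}(P)\le\mathrm{sep}(P)$, so both are $O(N^{-1/2})$. By Euler's formula, some Voronoi cell has at most five sides. One of these sides subtends at least $72^\circ$ at the site of the cell. Its great circle is at distance at least $\mathrm{sep}(P)/2$ from the site, and the direction to one of its endpoints makes an angle of at least $36^\circ$ with the perpendicular. Therefore

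$$\tan\mathrm{cov}(P)\ge\frac{\tan(\mathrm{sep}(P)/2)}{\cos36^\circ},$$

which gives the lower bound. ∎

## 6 Discussion

The pentagonal Voronoi cell is, asymptotically, the only obstruction to a small mesh ratio on the round sphere. The construction has no slack at the cone points, so the boundary data must be exact. Equation (4) provides this exactness. It lets both long sides of the strip have unit speed while keeping straight the parts that are glued to other strips.

The error $O(N^{-1/4})$ comes from adjusting the number of points. When $N=70n^2+2$, no moves are needed, and the same proof gives the error $O(N^{-1/2})$. I do not know the true order of $\gamma_N-\rho$. This paper also leaves open the corresponding limits for other curved surfaces and for spheres of higher dimension.

## Appendix: Estimates for the Boundary Curve

This appendix proves Lemma 5.5. Write

$$c'=k\big(1+\tfrac14|c|^2\big)e^{i(5\pi/6+\vartheta)},\qquad\frac{\bar c\,c'}{|c'|}=X+iY,\qquad Q=|c|^2.$$

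Here $\vartheta$ is the angle between the tangent and the chord. Let $\kappa(t)=2\tau\sin\omega(kt)$, which lies in $[0.4044,0.4195]$. Lemma 5.1 and the formula for curvature in a conformal metric give the first identity below. The others follow by differentiation:

$$\vartheta'=k\big(\kappa+\tfrac12Y\big),\qquad Y'=\vartheta'X,\qquad Q'=2|c'|X,\qquad Q''=2|c'|\big(|c'|-\vartheta'Y+\tfrac12kX^2\big).\tag{19}$$

**Position of the curve.** Let $\varrho$ be the spherical distance from $O$ to $G(0,m)$. Since $\operatorname{dist}(O,V)<0.66$, we have $\varrho<0.66+k<\pi/2$. The rotation $W$ moves $G(0,m)$ by at most $k$, so $\sin\varrho\le\sin m/\sin60^\circ$. Hence $r=2\tan(\varrho/2)\le0.2526$.

The whole curve lies within $\varrho+m$ of $O$, so $|c|<0.48$. By (19), $0<\vartheta'<0.29$ and $Q''>0$. In particular, $|c|\le r$. Part 4 of Lemma 5.1 now gives

$$\vartheta(1)-\vartheta(0)=120^\circ-108^\circ=\pi/15.$$

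Thus $c$ is a convex arc with $|\vartheta|\le12^\circ$. Its chord has length $\sqrt3r\ge k\cos6^\circ$, so $r\ge0.2486$.

The number $Y$ is the signed distance from the origin to the tangent line. Both endpoints of the arc lie on the inner side of that line, so $Y\ge r\cos(60^\circ-|\vartheta|)\ge r/2$. By (19), $Y$ decreases and then increases together with $Q$. Its maximum is therefore at an endpoint, and is at most $r\sin42^\circ$. Substitution into (19) gives

$$0.124\le Y\le0.170,\qquad|X|\le0.221,\qquad0.4346\le|c'|\le0.441,$$

$$0.2019\le\vartheta'\le0.219,\qquad0.345\le Q''\le0.3763,\qquad1.0154\le M\le1.016.$$

Since $Y'=\vartheta'Q'/(2|c'|)$, the oscillation of $Y$ is at most

$$\frac{0.219}{2\cdot0.4346}\cdot\frac{0.3763}8<0.012.$$

**Direction and speed.** Write $\vartheta(t)=\vartheta_*+\frac\pi{15}(t-\frac12)+\eta(t)$, with $\eta(0)=\eta(1)=0$. In the notation of (17),

$$\eta=kI[\kappa]+\tfrac k2I[Y].$$

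By (4) and (6), $-k\kappa'=\tau^2k^2\sin2\omega$ lies in $[0.0053,0.0067]$. So the first term lies between $0.00265\,t(1-t)$ and $0.00335\,t(1-t)$. The second has absolute value at most $0.00261\,t(1-t)$. Hence

$$0\le\eta\le0.006\,t(1-t).$$

Put $\nu=(1+Q/4)/M=1-(r^2-Q)/(4M)$. The quotient $(r^2-Q)/(t(1-t))$ is half a value of $Q''$. Consequently,

$$\nu e^{i\eta}=1-t(1-t)(A-iB),\qquad0.0424\le A\le0.0464,\qquad0\le B\le0.006.\tag{20}$$

**Proof of part 1.** Let $\sigma=kMe^{i\vartheta_*}/\sqrt3$ and $\varphi=54^\circ+12^\circ t$. Let a tilde denote evaluation at $1-t$. The definition of $\Gamma$ gives

$$g=\nu e^{i\eta}e^{i\varphi}+\tilde\nu e^{i\tilde\eta}e^{-i\varphi}.\tag{21}$$

Write $2\cos\varphi=a_0+b_0-3b_0t+t(1-t)\chi(t)$. By the integral formula for the second divided difference at $0,t,1$, the number $\chi(t)$ is an average of $(\pi/15)^2\cos\varphi$ over a distribution on $[0,1]$ with mean $(1+t)/3$. The cosine is concave and decreasing in this range, so

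$$0.0178\le(\pi/15)^2\cos66^\circ\le\chi\le(\pi/15)^2\cos58^\circ\le0.02325.$$

By (20) and (21), $g$ has the stated form with

$$\operatorname{Re}q=(A+\tilde A)\cos\varphi+(B-\tilde B)\sin\varphi-\chi,\qquad\operatorname{Im}q=(A-\tilde A)\sin\varphi-(B+\tilde B)\cos\varphi.$$

We have $\sin\varphi\le0.914$ and $1.1755-0.3621\,t\le2\cos\varphi\le1.1756$. Therefore

$$\begin{aligned}
\operatorname{Re}q&\ge0.0424(1.1755-0.3621\,t)-0.0055-0.02325\ge0.021-0.0154\,t,\\
\operatorname{Re}q&\le0.0464\cdot1.1756+0.0055-0.0178\le0.0423,\\
|\operatorname{Im}q|&\le0.004\cdot0.914+0.006\cdot1.1756\le0.011.
\end{aligned}$$

**Proof of part 2.** The logarithmic derivative of $\nu e^{i\vartheta}$ is $\frac12kX+i\vartheta'$, which lies within $0.05$ of $i\pi/15$. Also $\nu\le1$, and $|\nu e^{i\eta}-1|\le0.012$ by (20). Differentiating (21), we obtain

$$\Big|g'+\frac{2\pi}{15}\sin\varphi\Big|\le2\Big(0.05+0.012\cdot\frac\pi{15}\Big)<0.11.$$

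Finally, $\frac{2\pi}{15}\sin\varphi\ge\frac{2\pi}{15}\sin54^\circ>0.338$. ∎
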